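\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,dsfont}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\1}{\mathds{1}}
\newcommand{\ang}[1]{\left\langle#1\right\rangle}
\newcommand{\BT}{B\ang{T}}
\newcommand{\BX}{B\ang{X}}
\newcommand{\mmop}{{M\bar\otimes M^\circ}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{\textbf{Free Stein Dimension and Gradients of Zero}}
\author{Claude}
\date{Autonomous unpublished manuscript}

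\begin{document}

\begin{abstract}
We give a short proof of the theorem of Charlesworth and Nelson which expresses free Stein irregularity through the Murray--von Neumann dimension of the closed domain of the adjoint of the non-commutative Jacobian.
The proof takes place in the orthogonal complement of that domain, where the module structure is immediate from the Leibniz rule and no adjoint has to be computed.
The algebraic invariance of free Stein dimension then reduces to the identity $\Tr(UV)=\Tr(VU)$.
We also obtain the closability criterion and the one-variable formula without free entropy.
\end{abstract}

\maketitle

\section*{Introduction.}

Voiculescu's non-microstates theory \cite{Voi98} studies a tuple $X=(x_1,\ldots,x_n)$ in a tracial von Neumann algebra $(M,\tau)$ through integration by parts against its free gradient $\partial$ and its Jacobian $\J$.
For instance, $X$ has finite free Fisher information exactly when the identity matrix $\1$ lies in the domain of $\J^*$.
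Building on the free Stein kernels of \cite{FN17}, Charlesworth and Nelson \cite{CN21} considered the distance from $\1$ to this domain, with coefficients allowed in a unital $*$-subalgebra $B$. This distance is the \emph{free Stein irregularity} $\Sigma^*(X\colon B)$.
Their main theorem \cite[Theorem 2.11]{CN21} says that when $B$ and $X$ generate $M$,
\[
	n-\Sigma^*(X\colon B)^2=\dim_{\mmop}\overline{\dom(\partial_{X\colon B}^*)}=\dim_{M_n(\mmop)}\overline{\dom(\J_{X\colon B}^*)}.
\]
They deduce that this number, the \emph{free Stein dimension}, is the same for all tuples generating a given $*$-algebra over $B$ \cite[Theorem 3.2]{CN21}.

The shortest earlier route to the formula that we know of combines two lemmas of Shlyakhtenko \cite[Lemmas 2.9 and 2.10]{Shl04}, who treats $B=\C$ in the language of partial conjugate variables. The existing arguments are built from the following pieces:
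\begin{itemize}
	\item The domain of $\partial^*$ is shown to be a module by computing the adjoint, following \cite[Proposition 4.1]{Voi98}. In \cite[Lemma 2.10]{CN21} the outcome, with evaluation at $X$ suppressed, is
	\begin{equation}\label{eqn:old}
	\begin{split}
		\partial^*((p\otimes q)\#\eta)=p\,\partial^*(\eta)\,q&-\sum_{j=1}^n(1\otimes\tau^\circ)\big(p\cdot[\eta_j\#\partial_j(q^*)^*]\big)\\
		&-\sum_{j=1}^n(\tau\otimes1)\big([\eta_j\#\partial_j(p^*)^*]\cdot q\big).
	\end{split}
	\end{equation}
	Voiculescu's computation is also the one invoked in \cite[Lemma 2.10]{Shl04} and in the later accounts \cite{CN22,GG23}.

	\item Distance is converted into dimension by realizing the commutant as a matrix algebra and matching a projection in it with the point nearest to $\1$; see \cite[Lemma 2.9]{Shl04} and \cite[Theorem 2.11]{CN21}.

	\item For invariance, \eqref{eqn:old} is used again to put $\dom(\partial^*)$ in bijection with a space of closable derivations \cite[Lemma 3.1]{CN21}. The norms that different generators induce on that space are then compared \cite[Lemmas 1.1 and 1.2]{CN22}.
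\end{itemize}

The purpose of this note is to prove both theorems in full without these pieces.
We look at the orthogonal complement of $\dom(\partial^*)$, which consists of the \emph{gradients of zero}: limits of gradients of polynomials $p_k$ with $p_k(X)\to0$ (see Definition~\ref{def:zero}).
If $p_k$ is multiplied by a fixed polynomial, the extra term in the Leibniz rule contains the factor $p_k(X)$ and disappears in the limit.
So the gradients of zero form a module (see Lemma~\ref{lem:zero}), and the formula follows from Pythagoras' theorem (see Theorem~\ref{thm:main}).
A change of generators carries gradients of zero to gradients of zero, which gives invariance (see Theorem~\ref{thm:invariance}).

The underlying ideas are classical in other settings.
Gradients of zero come from Zhikov's theory of Sobolev spaces with respect to a measure on $\R^n$ \cite{Zhi00}. There they are the fields normal to the tangent spaces which Bouchitt\'e, Buttazzo, and Seppecher \cite{BBS97} define through the divergence (see \cite{LPR20} and its references).
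Their duality with the domain of an adjoint is a general fact about linear relations (see \cite{HSSS07}), and our proof that they form a module is the usual one for separating spaces in automatic continuity (see \cite{Sin76}).
Within free probability the closest work is \cite[Section 3]{CN22}, where approximate algebraic relations are used to bound the free Stein dimension from above once the theory is in place.
Our contribution is the observation that such relations suffice to prove the basic theorems themselves.

Section~\ref{sec:prelims} contains the definitions. We prove the dimension formula in Section~\ref{sec:zero} and algebraic invariance in Section~\ref{sec:invariance}. Section~\ref{sec:consequences}, which is not needed for either proof, gives three further applications of the method.

\section{Preliminaries.}\label{sec:prelims}

\subsection{Notation.}
Let $M$ be a von Neumann algebra with a faithful normal tracial state $\tau$, let $B\subset M$ be a unital $*$-subalgebra, and let $X=(x_1,\ldots,x_n)\in M^n$.
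We assume that the algebra $\BX$ generated by $B$ and $X$ is closed under adjoints. This holds under the convention of \cite{CN21} that each $x_i^*$ is an entry of $X$.
Algebraic relations between $B$ and $X$ are allowed.
We also take $M=W^*(\BX)$; in a larger ambient algebra, the irregularity is defined by passing to this subalgebra.

Put $N:=\mmop$, with trace $\tau\otimes\tau^\circ$ and product $(a\otimes b)\#(c\otimes d)=ac\otimes db$.
Elements of $L^2(N)^n$ are regarded as rows, on which $N$ acts entrywise from the left.
The row with $1\otimes1$ in position $i$ and zeros elsewhere is $e_i$.
The norm $\|\cdot\|_{\HS}$ makes $M_n(L^2(N))$ the orthogonal sum of its $n$ rows, and $\1$ is the matrix with rows $e_1,\ldots,e_n$.

Let $\BT$ be the algebra freely generated by $B$ and indeterminates $T=(t_1,\ldots,t_n)$.
For $p\in\BT$, we write $p(X)$ for its value at $X$, and $\nabla_Xp\in N^n$ for the row of its free difference quotients $\partial_1p,\ldots,\partial_np$ evaluated at $X$.
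That is, $\nabla_X$ is the unique linear map which vanishes on $B$, sends $t_i$ to $e_i$, and obeys the Leibniz rule
\begin{equation}\label{eqn:leibniz}
	\nabla_X(pq)=(p(X)\otimes1)\#\nabla_Xq+(1\otimes q(X))\#\nabla_Xp.
\end{equation}
For $P=(p_1,\ldots,p_n)\in\BT^n$, the Jacobian $\J P(X)$ is the matrix with rows $\nabla_Xp_1,\ldots,\nabla_Xp_n$.

\subsection{Free Stein kernels and irregularity.}
The following definitions are those of \cite{CN21}.
A row $\eta\in L^2(N)^n$ belongs to $\dom(\partial_{X\colon B}^*)$ if some $\xi\in L^2(M)$ satisfies
\begin{equation}\label{eqn:adjoint}
	\ang{\xi,p(X)}_2=\ang{\eta,\nabla_Xp}_2\qquad\forall p\in\BT.
\end{equation}
A matrix $A\in M_n(L^2(N))$ is a \emph{free Stein kernel} relative to $\Xi\in L^2(M)^n$ if
\begin{equation}\label{eqn:kernel}
	\ang{\Xi,P(X)}_2=\ang{A,\J P(X)}_{\HS}\qquad\forall P\in\BT^n,
\end{equation}
and $\dom(\J_{X\colon B}^*)$ is the set of all such kernels as $\Xi$ varies.
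Since the entries of $P$ may be chosen independently, a matrix lies in $\dom(\J_{X\colon B}^*)$ exactly when each of its rows lies in $\dom(\partial_{X\colon B}^*)$.
The \emph{free Stein irregularity} is the infimum of $\|A-\1\|_{\HS}$ over all $\Xi$ and all kernels $A$ relative to $\Xi$, so that
\[
	\Sigma^*(X\colon B)=\dist\big(\1,\dom(\J_{X\colon B}^*)\big).
\]
The \emph{free Stein dimension} is $\sigma(X\colon B):=n-\Sigma^*(X\colon B)^2$.

\subsection{Murray--von Neumann dimension.}
The trace of a bounded $N$-linear operator $U$ on $L^2(N)^n$ is $\Tr(U):=\sum_i\ang{e_i,Ue_i}_2$, with inner products linear on the right.
The dimension of a closed submodule $K$ is by definition the trace of its orthogonal projection $\Pi_K$ (see \cite[Section 1.1]{Luc02}):
\begin{equation}\label{eqn:dim}
	\dim_NK=\Tr(\Pi_K)=\sum_{i=1}^n\|\Pi_Ke_i\|_2^2.
\end{equation}
We give $M_n(N)$ the trace $A\mapsto\sum_i(\tau\otimes\tau^\circ)(A_{ii})$, whose $L^2$-space is $M_n(L^2(N))$ with the norm $\|\cdot\|_{\HS}$ and trace vector $\1$.
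For a closed left $M_n(N)$-submodule $L$ of this space, the same definition reads
\begin{equation}\label{eqn:matrixdim}
	\dim_{M_n(N)}L=\|\Pi_L\1\|_{\HS}^2.
\end{equation}
This is the normalization implicit in \cite[Theorem 2.11]{CN21}. Using the tracial state on $M_n(N)$ would divide \eqref{eqn:matrixdim} by $n$, as in the introduction of \cite{CN22}.

\section{Gradients of Zero.}\label{sec:zero}

All of our arguments concern the following space.

\begin{defi}\label{def:zero}
A row $\zeta\in L^2(N)^n$ is a \textbf{gradient of zero} for $X$ over $B$ if there is a sequence $(p_k)$ in $\BT$ with
\[
	\|p_k(X)\|_2\to0\qquad\text{and}\qquad\|\nabla_Xp_k-\zeta\|_2\to0.
\]
We write $\Z_X$ for the set of these rows, and $\Pi_X$ for the orthogonal projection onto $\Z_X^\perp$.
\end{defi}

For example, if $p(X)=0$ then the constant sequence shows that $\nabla_Xp\in\Z_X$.

\subsection{The module structure.}

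\begin{lem}\label{lem:zero}
We have $\Z_X=\dom(\partial_{X\colon B}^*)^\perp$, and $\Pi_X$ commutes with the action of $N$.
\end{lem}

\begin{proof}
Consider the subspace $\G:=\{(p(X),\nabla_Xp):p\in\BT\}$ of $L^2(M)\oplus L^2(N)^n$.
By \eqref{eqn:adjoint}, $\dom(\partial_{X\colon B}^*)$ is the set of second coordinates of vectors in $\G^\perp$.
So $\zeta\perp\dom(\partial_{X\colon B}^*)$ if and only if $(0,\zeta)\in\G^{\perp\perp}=\overline{\G}$, which says that $\zeta\in\Z_X$.

Now take $\zeta$ and $(p_k)$ as in Definition~\ref{def:zero}, and fix $q\in\BT$.
Both $(qp_k)(X)$ and $(p_kq)(X)$ tend to zero in $L^2(M)$.
The entries of $\nabla_Xq$ are bounded operators and $\|u\#v\|_2\leq\|u\|_2\|v\|$ in $N$, so \eqref{eqn:leibniz} gives
\begin{align*}
	\nabla_X(qp_k)&=(q(X)\otimes1)\#\nabla_Xp_k+O(\|p_k(X)\|_2)\longrightarrow(q(X)\otimes1)\#\zeta,\\
	\nabla_X(p_kq)&=(1\otimes q(X))\#\nabla_Xp_k+O(\|p_k(X)\|_2)\longrightarrow(1\otimes q(X))\#\zeta.
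\end{align*}
Thus $\Z_X$ is invariant under the $*$-algebras $\BX\otimes1$ and $1\otimes\BX^\circ$.
Hence $\Pi_X$ commutes with them, and with the von Neumann algebra $N$ that they generate.
\end{proof}

\subsection{The dimension formula.}

\begin{thm}[{\cite[Theorem 2.11]{CN21}}]\label{thm:main}
The closures of $\dom(\partial_{X\colon B}^*)$ and $\dom(\J_{X\colon B}^*)$ are left modules over $N=\mmop$ and $M_n(N)$, respectively, and
\[
	n-\Sigma^*(X\colon B)^2=\dim_N\overline{\dom(\partial_{X\colon B}^*)}=\dim_{M_n(N)}\overline{\dom(\J_{X\colon B}^*)}.
\]
\end{thm}

\begin{proof}
By Lemma~\ref{lem:zero}, the first closure is the $N$-module $\Z_X^\perp$.
The second consists of the matrices with rows in $\Z_X^\perp$. It is an $M_n(N)$-module, because left multiplication by a matrix forms $N$-linear combinations of rows.
Its nearest point to $\1$ is found row by row: it is the matrix $E$ with rows $\Pi_Xe_1,\ldots,\Pi_Xe_n$.
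By \eqref{eqn:dim} and \eqref{eqn:matrixdim}, both dimensions equal $\|E\|_{\HS}^2$, and by Pythagoras' theorem
\[
	\|E\|_{\HS}^2=\|\1\|_{\HS}^2-\|\1-E\|_{\HS}^2=n-\Sigma^*(X\colon B)^2.\qedhere
\]
\end{proof}

In our notation, the theorem and \eqref{eqn:dim} give
\begin{equation}\label{eqn:summary}
	\sigma(X\colon B)=\Tr(\Pi_X)\qquad\text{and}\qquad\Sigma^*(X\colon B)^2=\Tr(1-\Pi_X)=\dim_N\Z_X.
\end{equation}

\begin{rem}
Formula \eqref{eqn:old} also comes from the Leibniz rule. To obtain it, one must carry each extra Leibniz term across the inner product and represent it by a vector in $L^2(M)$, which is where the involutions and partial traces arise.
In Lemma~\ref{lem:zero} those terms simply tend to zero.
The lemma does not give the value of $\partial^*$, or the invariance of its domain before taking the closure, but neither theorem requires this information.
The last step above is the Pythagorean identity behind \cite[Lemma 2.9]{Shl04}; working row by row avoids describing the commutant.
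\end{rem}

\section{Algebraic Invariance.}\label{sec:invariance}

We use one standard property of the trace: if $U\colon L^2(N)^m\to L^2(N)^n$ and $V\colon L^2(N)^n\to L^2(N)^m$ are bounded and $N$-linear, then $\Tr(UV)=\Tr(VU)$.
Indeed, such maps are right multiplications by matrices over $N$, and $\tau\otimes\tau^\circ$ is tracial.
The argument below is modeled on the familiar proof, by traces, that any two bases of $\C^n$ have the same size.

\begin{thm}[{\cite[Theorem 3.2]{CN21}}]\label{thm:invariance}
Let $Y\in M^m$ be a tuple with $B\ang{Y}=\BX$. Then $\sigma(X\colon B)=\sigma(Y\colon B)$.
\end{thm}

\begin{proof}
Let $S=(s_1,\ldots,s_m)$ be indeterminates for $Y$.
Choose $F=(f_1,\ldots,f_m)\in\BT^m$ and $G=(g_1,\ldots,g_n)\in B\ang{S}^n$ with $F(X)=Y$ and $G(Y)=X$.
Their Jacobians define bounded $N$-linear maps
\[
	U\zeta:=\sum_{j=1}^m\zeta_j\#\nabla_Xf_j\quad(\zeta\in L^2(N)^m),\qquad
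	V\eta:=\sum_{i=1}^n\eta_i\#\nabla_Yg_i\quad(\eta\in L^2(N)^n).
\]
For $q\in B\ang{S}$ we have
\[
	(q\circ F)(X)=q(Y)\qquad\text{and}\qquad\nabla_X(q\circ F)=U\nabla_Yq.
\]
The second identity is the chain rule: its two sides vanish on $B$, agree on each $s_j$, and obey the same Leibniz rule.
It follows that $U\Z_Y\subset\Z_X$, that is, $\Pi_XU=\Pi_XU\Pi_Y$.
Moreover, $g_i\circ F-t_i$ vanishes at $X$, so its gradient $UVe_i-e_i$ lies in $\Z_X$.
Hence $\Pi_Xe_i=\Pi_XUVe_i=\Pi_XU\Pi_YVe_i$ for every $i$.
The same holds with the roles of $X$ and $Y$ exchanged, and so by \eqref{eqn:summary}
\[
	\sigma(X\colon B)=\Tr(\Pi_XU\,\Pi_YV)=\Tr(\Pi_YV\,\Pi_XU)=\sigma(Y\colon B).\qedhere
\]
\end{proof}

\section{Some Further Consequences.}\label{sec:consequences}

For $B=\C$, the next statement is \cite[Corollary 4.7]{CN21}. It is proved there using the absence of algebraic relations in tuples of full free entropy dimension.

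\begin{cor}
We have $\sigma(X\colon B)=n$ if and only if $p(X)\mapsto\nabla_Xp$ is a well-defined closable operator from $L^2(M)$ to $L^2(N)^n$. The same equivalence holds for $P(X)\mapsto\J P(X)$.
\end{cor}

\begin{proof}
The rows $e_i$ generate the module $L^2(N)^n$, so only the zero submodule has dimension zero.
By \eqref{eqn:summary}, then, $\sigma(X\colon B)=n$ if and only if $\Z_X=\{0\}$.
With $\G$ as in the proof of Lemma~\ref{lem:zero}, this says exactly that $\overline{\G}$ is the graph of an operator.
For the Jacobian, $\G$ is replaced by the direct sum of $n$ copies of itself.
\end{proof}

The free Stein dimension is also the relaxed Dirichlet energy of the identity map, in analogy with the relaxed energies of \cite{BBS97}.

\begin{prop}
We have
\[
	\sigma(X\colon B)=\min\Big\{\liminf_{k\to\infty}\|\J P_k(X)\|_{\HS}^2\ :\ P_k\in\BT^n,\ \|P_k(X)-X\|_2\to0\Big\}.
\]
\end{prop}

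\begin{proof}
Let $E$ be as in the proof of Theorem~\ref{thm:main}, so that $\sigma(X\colon B)=\|E\|_{\HS}^2$.
If $P_k(X)\to X$ and $A$ is a free Stein kernel relative to $\Xi$, then \eqref{eqn:kernel} gives
\[
	\ang{A,\J P_k(X)}_{\HS}=\ang{\Xi,P_k(X)}_2\longrightarrow\ang{\Xi,X}_2=\ang{A,\1}_{\HS}=\ang{A,E}_{\HS}.
\]
Applying the Cauchy--Schwarz inequality and then letting $A\to E$, we get $\liminf_k\|\J P_k(X)\|_{\HS}\geq\|E\|_{\HS}$.
On the other hand, the rows of $\1-E$ are gradients of zero, so there are $Q_k\in\BT^n$ with $Q_k(X)\to0$ and $\J Q_k(X)\to\1-E$.
The sequence $P_k:=T-Q_k$ attains the bound.
\end{proof}

We close with the one-variable formula, whose lower bound is deduced in \cite{CN21} from the value of the free entropy dimension. Here both bounds come from identifying the gradients of zero.

\begin{thm}[{\cite[Theorem 4.5]{CN21}}]
If $x$ is self-adjoint with spectral measure $\mu$, then
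\[
	\Sigma^*(x\colon\C)^2=\sum_{a\in\R}\mu(\{a\})^2.
\]
\end{thm}

\begin{proof}
In this case $N=L^\infty(\mu\times\mu)$, and $\nabla_xp$ is the function $\frac{p(s)-p(t)}{s-t}$, read as $p'(t)$ on the diagonal $\Delta\subset\R^2$.
Since $\|(s-t)\nabla_xp\|_2\leq2\|p(x)\|_2$, every gradient of zero vanishes almost everywhere off $\Delta$.

Conversely, let $a$ be an atom of $\mu$, and let $I$ be a compact interval containing the spectrum of $x$.
Choose $c>0$ so that $u:=c(t-a)^2\leq1$ on $I$, and put
\[
	p_k(t):=(t-a)(1-u)^k,\qquad\text{so that}\qquad p_k'(t)=(1-u)^k-2ku(1-u)^{k-1}.
\]
On $I$ we have $p_k\to0$ boundedly and $p_k'\to\chi_{\{a\}}$ pointwise. Also $|p_k'|\leq2$, since $ku(1-u)^{k-1}\leq1$ by the binomial theorem.
Hence $\nabla_xp_k$ is bounded by $2$ on $I^2$ and converges pointwise to $\chi_{\{(a,a)\}}$.
By dominated convergence, $\chi_{\{(a,a)\}}\in\Z_x$.

By Fubini's theorem, the restriction of $\mu\times\mu$ to $\Delta$ is carried by these points $(a,a)$.
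Therefore $\Z_x=\chi_\Delta L^2(\mu\times\mu)$, and \eqref{eqn:summary} yields $\Sigma^*(x\colon\C)^2=(\mu\times\mu)(\Delta)=\sum_a\mu(\{a\})^2$.
\end{proof}

\end{document}
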